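\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill{\bf Q.E.D.}\par\medskip}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ab}{\mathcal A}
\newcommand{\Vb}{\mathbf V}
\newcommand{\vb}{\mathbf v}
\newcommand{\xb}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf Maximal Amplitudes of KP Solitons\\ and Finite-Gap Solutions}
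\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the highest wave that an interaction of KPII line solitons can produce, a problem raised by Biondini, Maruno, Oikawa and Tsuji. For every point of the totally nonnegative Grassmannian, the supremum of the solution over space, time and phase constants is given by a closed formula involving only the asymptotic solitons. It follows that $N$ solitons are amplified by a factor of at most $N^2$, and that this factor is optimal. The corresponding problem is also solved for real regular finite-gap solutions of every genus. The wave height is shown to be a perfect Morse function on the real isospectral torus, with maximum and minimum at two explicit half-periods, and an analogue of the $N^2$ bound is deduced for their difference.
\end{abstract}

\section{Introduction}

\subsection{Line solitons and the totally nonnegative Grassmannian}

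A line soliton solution of the KPII equation
\begin{equation}\label{KP}
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\end{equation}
is specified by real numbers $\kappa_1<\dots<\kappa_M$, phase constants $\phi\in\R^M$ and a real $N\times M$ matrix $A$ of rank $N\ge1$. For an $N$-element subset $I\subset\{1,\dots,M\}$, let $A_I$ be the corresponding maximal minor and put $V_I:=\prod_{i<j,\ i,j\in I}(\kappa_j-\kappa_i)$. The solution is
\begin{equation}\label{tau}
u=2\partial_x^2\log\tau,\qquad
\tau=\sum_I A_IV_I\prod_{i\in I}e^{\vartheta_i},\qquad
\vartheta_i=\kappa_ix+\kappa_i^2y+\kappa_i^3t+\phi_i .
\end{equation}
The regular solutions are those for which all the $A_I$ may be taken nonnegative \cite{KW}. We assume this throughout and write
\[
\MM:=\{I:\ A_I>0\}
\]
for the set of bases of the matroid of $A$. As is customary, $A$ is also assumed {\em irreducible}: each index lies in some, but not all, members of $\MM$. An index violating this can be removed without changing $u$, after adjusting $\phi$.

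We recall the asymptotic description of Biondini and Chakravarty \cite{BC}. Let the $\kappa_i$ be generic, $t$ fixed and $y\gg0$. As $x$ increases from $-\infty$ to $\infty$, the dominant term of $\tau$ changes $N$ times. Each change replaces an index $i$ by an index $j>i$ and gives rise to a line soliton $[i,j]$ of height $\frac12(\kappa_j-\kappa_i)^2$. For $y\ll0$ the same holds with $M-N$ changes. The pairs $[i,j]$ depend only on $\MM$, so they are defined for nongeneric $\kappa_i$ as well. The height and direction of the soliton $[i,j]$ determine the interval $[\kappa_i,\kappa_j]$.

\subsection{The maximal amplitude problem}

In the interaction region, $u$ may be much higher than any asymptotic soliton. Miles \cite{Mi} found a fourfold amplification for two solitons. Choi, Bokhove, Kalogirou and Kelmanson \cite{CBKK} analysed a three-soliton family whose amplification tends to nine.

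Biondini, Maruno, Oikawa and Tsuji \cite{BMOT} studied how to predict the maximum of $u$ from asymptotic data. They worked through the case $N=2$, $M=4$, and observed that their method gives no precise estimate for more solitons. They stated the general bound $\frac12(\kappa_M-\kappa_1)^2$ without proof \cite[Sec.~3.4]{BMOT}, and we know of no published proof of it. They left open the problem of computing the maximal amplitude generated by an arbitrary multi-soliton configuration \cite[Sec.~5]{BMOT}.

The answer is expressed through the set
\begin{equation}\label{E}
E:=\bigcup_{[i,j]}[\kappa_i,\kappa_j]=\bigcup_{r=1}^n[a_r,b_r],\qquad a_1<b_1<\dots<a_n<b_n .
\end{equation}
The first union is over the asymptotic solitons on either side, and the second is the decomposition into connected components. Put
\[
\ell_r:=b_r-a_r,\qquad
\chi_{rs}:=\frac{(a_s-a_r)(b_s-b_r)}{(a_s-b_r)(b_s-a_r)}\quad(r<s),\qquad
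W_\sigma:=\prod_{r<s}\chi_{rs}^{\sigma_r\sigma_s/4}
\]
for $\sigma\in\{\pm1\}^n$, and define
\begin{equation}\label{Lambda}
\Lambda(E):=\frac12\,
\frac{\sum_\sigma W_\sigma\,(\sigma_1\ell_1+\dots+\sigma_n\ell_n)^2}{\sum_\sigma W_\sigma}.
\end{equation}
We prove in Theorem \ref{main} that, for every $A$ and all $\kappa_i$,
\begin{equation}\label{sup}
\sup_{x,y,t,\phi}u=\Lambda(E).
\end{equation}
Thus $\Lambda(E)$ is the best possible prediction from the heights and directions of the asymptotic solitons. When all the minors $A_I$ are positive, it is also the supremum of each individual solution. For other $A$, that supremum may depend on $\phi$, and we give an elementary finite procedure for computing it to any prescribed accuracy.

Some special cases are worked out in the next subsection, and the finite-gap problem is described in Sec.~1.4. Section 2 derives the positivity properties on which the bound rests. Section 3 proves (\ref{sup}) and its consequences. Section 4 treats finite-gap solutions, using an inequality for lattice Gaussians that is proved in the Appendix.

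\subsection{Examples}

\begin{example}{\bf One interval.}\rm\
If $E$ is connected, then $\Lambda(E)=\frac12(\kappa_M-\kappa_1)^2$. This covers every $A$ with positive maximal minors. It also covers the KdV multisolitons, for which $E=[-\kappa_M,\kappa_M]$ and we recover the familiar bound $2\kappa_M^2$.
\end{example}

\begin{example}{\bf Two intervals.}\rm\
For $n=2$,
\[
\Lambda(E)=\tfrac12(\ell_1^2+\ell_2^2)+\ell_1\ell_2\tanh\left(\tfrac14\log\chi_{12}\right).
\]
This is the known maximum of the ordinary two-soliton solution \cite[eq.~(3.3)]{BMOT}. By (\ref{sup}), it remains the answer when each of the two solitons is replaced by an arbitrary configuration filling the same interval. For instance, the three-soliton extreme wave of \cite[Fig.~7]{BMOT} has $E=[-2,4]\cup[4.01,8]$, and hence $\Lambda(E)\approx47.0$.
\end{example}

\begin{example}\label{exN}{\bf Amplification by $N^2$.}\rm\
The {\em ordinary} $n$-soliton solution has $N=n$, $M=2n$, and the $r$th row of $A$ has entries $1$ in columns $2r-1$, $2r$ and $0$ elsewhere. Fix the $\ell_r$ and let the gaps $a_{r+1}-b_r$ tend to zero. Then $\chi_{r,r+1}\to\infty$, while the other $\chi_{rs}$ have finite positive limits. The weights $W_\sigma$ concentrate on the two constant sign vectors, so
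\[
\Lambda(E)\to\tfrac12(\ell_1+\dots+\ell_n)^2 .
\]
For equal $\ell_r$, this is $N^2$ times the height of one soliton.
\end{example}

\subsection{Finite-gap solutions}\label{fg}

The finite-gap solutions of Krichever \cite{Kr} that are real and regular were classified by Dubrovin and Natanzon \cite{DN}. They come from an M-curve, that is, a compact Riemann surface $\CC$ of genus $g\ge1$ with an antiholomorphic involution $\iota$ whose fixed set consists of $g+1$ ovals $\Gamma_0,\dots,\Gamma_g$. One also chooses a point $\gamma_\infty\in\Gamma_0$ and a local parameter $1/z$ there, with $z\circ\iota=\bar z$.

The ovals cut $\CC$ into two planar domains. Let $\CC_+$ be the one in which $\operatorname{Im}z>0$, and let $h_j$ be the harmonic measure of $\Gamma_j$ in $\CC_+$. Define a positive definite $g\times g$ matrix $G$ and a vector $U\in\R^g$ by
\begin{equation}\label{GU}
G_{ij}:=\pi\iint_{\CC_+}\nabla h_i\cdot\nabla h_j,\qquad
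\pi h_j=U_j\operatorname{Im}(-1/z)+O(|z|^{-2}),\qquad 1\le i,j\le g .
\end{equation}
With $\partial_U$ denoting differentiation in the direction $U$, put
\begin{equation}\label{theta}
\theta(\xi):=\sum_{\nu\in\Z^g}e^{-\frac12\nu\cdot G\nu+\nu\cdot\xi},\qquad
F(\xi):=\partial_U^2\log\theta(\xi).
\end{equation}
The restriction of $F$ to real $\xi$ is a function on the torus $\mathbf T:=\R^g/G\Z^g$. In the homology basis of Sec.~4.1, the solutions are
\begin{equation}\label{ufg}
u=2F(Ux+U'y+U''t+\xi)+c,\qquad \xi\in\mathbf T,
\end{equation}
where the real vectors $U',U''$ and the real constant $c$ depend only on $(\CC,\gamma_\infty,z)$.

Bertola and Tovbis \cite{BT} found the maximal amplitudes of finite-gap solutions of the nonlinear Schr\"odinger equation by locating the critical points at half-periods, and gave a similar result for KdV. Wright \cite{Wr} treated the modified KdV equation. These results concern hyperelliptic curves. For an arbitrary M-curve and marked point, we show in Theorem \ref{morse} that
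\[
\min_{\mathbf T}F=F(0),\qquad \max_{\mathbf T}F=F(\tfrac12G\one),\qquad \one:=(1,\dots,1)^T .
\]

The same method serves for solitons and for finite-gap solutions. The logarithmic $x$-derivative $f$ of the Baker--Akhiezer function has real poles with negative residues, and $u$ is read off from its expansion at infinity. We multiply $f$ by a differential that has only double zeros and whose sign at these poles is known. The residue theorem then expresses the distance of $u$ from its extreme value as a sum of nonnegative terms.

\section{The Baker--Akhiezer function of a regular soliton}

\subsection{The set $E$}

At a given point $(x,y,t)$, the terms of (\ref{tau}) divided by $\tau$ define a probability distribution on $\MM$. We denote its expectation by $\langle\,\cdot\,\rangle$ and put
\[
X(I):=\sum_{i\in I}\kappa_i,\qquad
p_I(z):=\prod_{i\in I}(z-\kappa_i),\qquad
P(z):=\langle p_I(z)\rangle .
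\]
Then $\partial_x\log\tau=\langle X\rangle$ and
\begin{equation}\label{var}
u=2\Var X .
\end{equation}
Up to normalization, the Baker--Akhiezer function is $P(z)e^{zx+z^2y+z^3t}$. Since $P=z^N-\langle X\rangle z^{N-1}+\cdots$, its logarithmic $x$-derivative is
\begin{equation}\label{f}
f(z):=z+\frac{P_x(z)}{P(z)}=z-\frac{u}{2z}+O(z^{-2}).
\end{equation}

\begin{lemma}\label{count}
The interval $(\kappa_k,\kappa_{k+1})$ lies in $E$ if and only if $|I\cap\{1,\dots,k\}|$ is not constant on $\MM$. Every $\kappa_i$ lies in $E$, and the number $N_r$ of indices $i\in I$ with $\kappa_i\in[a_r,b_r]$ is positive and independent of $I\in\MM$.
\end{lemma}

\begin{proof}
The first statement depends only on $\MM$, so we may take the $\kappa_i$ generic. The terms dominant as $x\to-\infty$ and $x\to\infty$ are the bases minimizing and maximizing $X$. They are obtained by choosing independent columns of $A$ greedily from the left and from the right. Hence they respectively maximize and minimize $|I\cap\{1,\dots,k\}|$, for every $k$. Across the soliton $[i,j]$, this number drops by one if $i\le k<j$ and is otherwise unchanged. This proves the first statement.

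By irreducibility, the counts for $k=i-1$ and $k=i$ cannot both be constant, so $\kappa_i\in E$. Finally, $N_r$ is a difference of two constant counts, and it is positive by irreducibility.
\end{proof}

\begin{lemma}\label{sign}
If $z$ is real and not in the interior of $E$, then $P(z)\ne0$ and $p_I(z)/P(z)\ge0$ for all $I\in\MM$.
\end{lemma}

\begin{proof}
If $p_I(z)\ne0$, the number of its negative factors is $\sum_{r:\,a_r\ge z}N_r$, which does not depend on $I$. By irreducibility, $p_I(z)\ne0$ for at least one $I\in\MM$.
\end{proof}

\subsection{The rank-one condition and the poles of $f$}

The following identity is a form of the differential Fay identity. We derive it from the rank-one condition of Gekhtman and Kasman \cite{GK}, by a variant of the determinant calculation in \cite[Appendix]{BFH}.

\begin{lemma}\label{fay}
For all $z,w$,
\begin{equation}\label{fay1}
(z-w)\langle p_I(z)p_I(w)\rangle=(z-w)P(z)P(w)+P_x(z)P(w)-P(z)P_x(w).
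\end{equation}
Equivalently,
\begin{equation}\label{fay2}
\frac{f(z)-f(w)}{z-w}=\left\langle\frac{p_I(z)}{P(z)}\,\frac{p_I(w)}{P(w)}\right\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $B:=\diag(\kappa_j)$, $\Theta:=\diag(\vartheta_j)$, and let $\Vb:=(\kappa_j^{a-1})$ be the $N\times M$ Vandermonde matrix. By the Cauchy--Binet formula, $\tau=\det(\Vb e^{\Theta}A^T)$. Put
\[
S:=e^\Theta A^T(\Vb e^\Theta A^T)^{-1},\qquad L:=\Vb BS .
\]
Then $\Vb S=1$, and the same formula gives $\langle\prod_{i\in I}q(\kappa_i)\rangle=\det(\Vb q(B)S)$ for every polynomial $q$. In particular,
\[
P(z)=\det(z-L),\qquad f(z)=z-\tr\big((z-L)^{-1}L_x\big).
\]
From $S_x=BS-SL$ we obtain
\[
L_x=\Vb B^2S-L^2=\Vb B(1-S\Vb)BS .
\]
All rows of $\Vb B$ except the last are rows of $\Vb$, and $\Vb(1-S\Vb)=0$. So $L_x$ has rank at most one. Therefore, for generic $z,w$,
\begin{align*}
\langle p_I(z)p_I(w)\rangle&=\det\big((z-L)(w-L)+L_x\big)\\
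&=P(z)P(w)\Big(1+\tr\big((z-L)^{-1}(w-L)^{-1}L_x\big)\Big).
\end{align*}
By the resolvent identity, the last factor equals $(f(z)-f(w))/(z-w)$.
\end{proof}

\begin{proposition}\label{herglotz}
The polynomial $P$ has $N$ simple real zeros $d_1,\dots,d_N$, all in the interior of $E$, and
\begin{equation}\label{pf}
f(z)=z-\sum_{j=1}^N\frac{m_j}{z-d_j},\qquad m_j>0 .
\end{equation}
Moreover,
\begin{equation}\label{ends}
f(b_r)\ge f(a_r),\qquad r=1,\dots,n .
\end{equation}
Equality holds for a given $r$ if and only if $p_I(a_r)p_I(b_r)=0$ for every $I\in\MM$.
\end{proposition}

\begin{proof}
If $P(z)=0$ with $z$ not real, take $w=\bar z$ in (\ref{fay1}). The right side vanishes and the left side does not. Hence all zeros are real, and they lie in the interior of $E$ by Lemma \ref{sign}.

Let $d$ be a zero. Setting $w=d$ in (\ref{fay1}) and differentiating at $z=d$ gives
\[
-P'(d)P_x(d)=\langle p_I(d)^2\rangle .
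\]
This is positive, since by irreducibility the $p_I$ have no common zero. So $d$ is simple and the residue $P_x(d)/P'(d)$ is negative. As $\deg P_x<N$, this proves (\ref{pf}). The remaining assertions follow from (\ref{fay2}) with $z=b_r$, $w=a_r$, together with Lemma \ref{sign}.
\end{proof}

\begin{remark}\rm
The reality of the $d_j$ is known from the description of regular solitons by divisors on degenerate M-curves \cite{AG}. The inequalities (\ref{ends}) are what will bound $u=2\sum_jm_j$.
\end{remark}

\section{Maximal amplitudes of solitons}

\subsection{The extremal soliton}

Let
\[
R(z):=\prod_{r=1}^n(z-a_r)(z-b_r).
\]
This polynomial is negative in the interior of $E$, and $R'(a_r)<0<R'(b_r)$. For each zero $e$ of $R$, put $w_e:=|R'(e)|^{-1/2}$.

Consider the ordinary $n$-soliton solution whose parameters $\kappa$ are the zeros $e$ of $R$ and whose phase constants are $\log w_e$. We call it the {\em extremal soliton}, and always evaluate it at $x=y=t=0$. Its bases are the sets $C$ consisting of one endpoint of each interval $[a_r,b_r]$. Their probabilities are
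\begin{equation}\label{star}
\frac1{\tau_*}V_C\prod_{e\in C}w_e ,
\end{equation}
where $V_C>0$ is the Vandermonde product of $C$. Denote by $u_*$ its height and by $Q$ its polynomial $P$.

\begin{lemma}\label{dual}
We have $u_*=\Lambda(E)$, and there are numbers $\rho_r>0$ such that
\begin{equation}\label{QR}
\frac{Q(z)^2}{R(z)}=1+\sum_{r=1}^n\rho_r\left(\frac1{z-b_r}-\frac1{z-a_r}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $C'$ be the complementary set of endpoints. Then
\[
V_C^2\prod_{e\in C}w_e^2=\prod_{e\in C,\ e'\in C'}|e-e'|^{-1}=\frac{V_CV_{C'}}{V_{C\cup C'}} .
\]
So (\ref{star}) is proportional to $(V_CV_{C'})^{1/2}$. Put $\sigma_r=1$ if $b_r\in C$ and $\sigma_r=-1$ otherwise. A pair $r<s$ contributes to $V_CV_{C'}$ the numerator of $\chi_{rs}$ if $\sigma_r=\sigma_s$, and its denominator otherwise. Hence (\ref{star}) is proportional to $W_\sigma$. Since $W_{-\sigma}=W_\sigma$ and $X=\text{const}+\frac12\sum_r\sigma_r\ell_r$, eq.~(\ref{var}) gives $u_*=\Lambda(E)$.

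By Lemma \ref{sign}, there is no cancellation in the sums defining $Q(a_r)$ and $Q(b_r)$. Thus
\[
w_{a_r}|Q(a_r)|=\frac1{\tau_*}\sum_{D}V_D\prod_{e\in D}w_e=w_{b_r}|Q(b_r)|,
\]
where $D$ runs over the sets consisting of $a_r$, $b_r$ and one endpoint of every other interval. Let $\rho_r$ be the square of this number. The residues of $Q^2/R$ at $b_r$ and $a_r$ are then $\rho_r$ and $-\rho_r$, and $Q^2/R\to1$ at infinity.
\end{proof}

\subsection{The sharp bound}

\begin{theorem}\label{main}
Every solution (\ref{tau}) satisfies, at every point,
\begin{equation}\label{defect}
\Lambda(E)-u=2\sum_{r=1}^n\rho_r\big(f(b_r)-f(a_r)\big)
+2\sum_{j=1}^Nm_j\frac{Q(d_j)^2}{|R(d_j)|}\ \ge\ 0 .
\end{equation}
For fixed $A$ and $\kappa_i$, the supremum of $u$ over $(x,y,t,\phi)$ equals $\Lambda(E)$. It is attained if and only if the solution is of ordinary type, that is, $M=2n$.
\end{theorem}

\begin{proof}
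{\em The identity.} By (\ref{f}) and (\ref{QR}), the coefficient of $1/z$ in the expansion of $fQ^2/R$ at infinity is $\sum_r\rho_r\ell_r-u/2$. This coefficient equals the sum of the finite residues. Since $R(d_j)<0$, we get
\[
\sum_r\rho_r\ell_r-\frac u2=\sum_r\rho_r\big(f(b_r)-f(a_r)\big)+\sum_jm_j\frac{Q(d_j)^2}{|R(d_j)|}.
\]
Every term on the right is nonnegative by Proposition \ref{herglotz}. For the extremal soliton they all vanish, because $P=Q$ and each basis contains $a_r$ or $b_r$. Hence $2\sum_r\rho_r\ell_r=u_*=\Lambda(E)$, which proves (\ref{defect}).

{\em Sharpness.} Call $\{i:\kappa_i\in[a_r,b_r]\}$ the $r$th block. By Lemma \ref{count}, its columns have rank $N_r$, and $\sum_rN_r=N$. After row operations, $A$ is therefore block diagonal, and each $A_I$ with $I\in\MM$ is a product of one minor from each block.

Let $i$ and $j$ be the first and last indices of the $r$th block. We claim that they lie in the same connected component of the matroid $\MM$. We use the fact that the components of the matroid of a matrix with nonnegative maximal minors form a noncrossing partition \cite{ARW}. Let $j'\le j$ be the largest element of the component of $i$. By the noncrossing property, $\{i,\dots,j'\}$ is a union of components. So $|I\cap\{1,\dots,j'\}|$ is constant on $\MM$, and Lemma \ref{count} gives $j'=j$.

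It follows that some circuit contains both $i$ and $j$. Remove $j$ from this circuit and extend the result to a basis $J_r\cup\{i\}$ of the block, with $i,j\notin J_r$. Then $J_r\cup\{j\}$ is also a basis of the block.

Let $J:=\bigcup_rJ_r$ and $x=y=t=0$. Set $\phi_k=T$ for $k\in J$, and $\phi_k=-T$ when $k\notin J$ and $\kappa_k$ is not an endpoint of $E$. As $T\to\infty$, the distribution on $\MM$ concentrates on the $2^n$ bases $J\cup C$, where $C$ selects one end of each block. We have
\[
A_{J\cup C}V_{J\cup C}=\text{const}\cdot V_C\prod_{e\in C}\beta_e ,
\]
with numbers $\beta_e>0$ depending only on $e$. Choose the phase constant at each endpoint $e$ to be $\log(w_e/\beta_e)$. The limiting distribution is then (\ref{star}), and $X(J\cup C)-X(C)$ is constant. By (\ref{var}), $u\to\Lambda(E)$.

{\em Attainment.} If $u=\Lambda(E)$ at some point, then by (\ref{defect}) the $N$ distinct numbers $d_j$ are zeros of $Q$. So $N\le n$ and all $N_r=1$. Also $f(a_r)=f(b_r)$, so the single element of any basis in the $r$th block is an end of that block. Irreducibility then gives $M=2n$. Conversely, if $M=2n$, every block has two indices and rank one, and a choice of $\phi$ produces the extremal soliton.
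\end{proof}

\begin{corollary}\label{N2}
Let $|E|$ be the total length of $E$, and let $H_1,\dots,H_k$ be the heights of the asymptotic solitons on either side, so that $k=N$ or $k=M-N$. Then
\[
u\le\tfrac12|E|^2\le\tfrac12(\kappa_M-\kappa_1)^2,\qquad
u\le\Big(\sum_{s=1}^k\sqrt{H_s}\Big)^2\le k^2\max_sH_s .
\]
For any given heights, the bound $(\sum_s\sqrt{H_s})^2$ cannot be lowered.
\end{corollary}

\begin{proof}
By (\ref{Lambda}), $\Lambda(E)\le\frac12|E|^2$. By (\ref{E}), $|E|\le\sum_s\sqrt{2H_s}$. Optimality follows from Example \ref{exN}.
\end{proof}

\subsection{Solutions with prescribed phases}

\begin{corollary}
If all maximal minors of $A$ are positive, then for every $\phi$,
\[
\sup_{x,y,t}u=\tfrac12(\kappa_M-\kappa_1)^2 .
\]
\end{corollary}

\begin{proof}
Choose a real number $s$, different from all the $\kappa_i$, such that $J:=\{i:1<i<M,\ \kappa_i>s\}$ has $N-1$ elements. Write
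\[
(\kappa-\kappa_1)(\kappa_M-\kappa)(\kappa-s)=q_0+q_1\kappa+q_2\kappa^2+q_3\kappa^3 .
\]
This cubic is positive at $\kappa_i$ for $i\in J$, zero for $i=1,M$, and negative at the other $\kappa_i$. Let $(x,y,t)=(x_0+Tq_1,Tq_2,Tq_3)$ with $T\to\infty$. The distribution concentrates on $J\cup\{1\}$ and $J\cup\{M\}$, and $x_0$ may be chosen to make their weights equal. Then $u\to\frac12(\kappa_M-\kappa_1)^2$ by (\ref{var}). The upper bound is Corollary \ref{N2}.
\end{proof}

For arbitrary $A$ and fixed $\phi$, the supremum may be approached only at infinity. It can nevertheless be computed from finitely many values of $u$. Write
\[
\tau=\sum_{I\in\MM}c_Ie^{\vb_I\cdot\xb},\qquad \xb=(x,y,t),\qquad \vb_I=\sum_{i\in I}(\kappa_i,\kappa_i^2,\kappa_i^3),
\]
and put
\[
K:=\frac{\sum_Ic_I}{\min_Ic_I},\qquad \lambda:=\max X-\min X,\qquad v:=\max_{I,J}|\vb_I-\vb_J| .
\]
Let $\mu$ be the largest operator norm of the pseudoinverse of a matrix whose rows are linearly independent vectors of the form $\vb_I-\vb_J$. There are finitely many such matrices.

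\begin{proposition}\label{alg}
Let $T,\epsilon>0$, and let $\mathcal N\subset\R^3$ be a finite set that comes within distance $\epsilon$ of every point of the ball $|\xb|\le\sqrt3\,\mu T$. Then
\[
0\le\sup_{\R^3}u-\max_{\mathcal N}u\le\lambda^2\big(2Ke^{-T}+v\epsilon\big).
\]
\end{proposition}

\begin{proof}
Given $\xb$, let $I_0$ maximize $\vb_I\cdot\xb$, and let $\mathcal S$ be the set of $I\in\MM$ with $(\vb_I-\vb_{I_0})\cdot\xb\ge-T$. The conditions
\[
(\vb_I-\vb_{I_0})\cdot\xb'=(\vb_I-\vb_{I_0})\cdot\xb\quad(I\in\mathcal S),\qquad
(\vb_I-\vb_{I_0})\cdot\xb'\le-T\quad(I\notin\mathcal S)
\]
define a polyhedron containing $\xb$. Let $\xb'$ be its point of least norm. It lies in the span of the normals of the constraints that hold there with equality. All right-hand sides lie in $[-T,0]$, so $|\xb'|\le\sqrt3\,\mu T$.

The distributions at $\xb$ and $\xb'$ agree when conditioned on $\mathcal S$, and each gives mass at most $Ke^{-T}$ to the complement. Their total variation distance is therefore at most $Ke^{-T}$. By (\ref{var}), $u$ is the expectation of $(X(I)-X(I'))^2\in[0,\lambda^2]$ for independent $I,I'$. Hence $|u(\xb)-u(\xb')|\le2\lambda^2Ke^{-T}$. Finally, $\nabla u$ is the covariance of this random variable with $\vb_I+\vb_{I'}$, so $|\nabla u|\le\lambda^2v$.
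\end{proof}

\section{Extreme values of finite-gap solutions}

\subsection{Real divisors}

We use the notation of Sec.~\ref{fg}, and orient the ovals as the boundary of $\CC_+$. By Green's formula, $G_{ij}$ is $\pi$ times the outward flux of $h_j$ through $\Gamma_i$. Hopf's lemma and the relation $\sum_{j\ge1}h_j=1-h_0$ therefore give
\begin{equation}\label{stieltjes}
U_j>0,\qquad G_{ij}<0\quad(i\ne j),\qquad (G\one)_i>0 .
\end{equation}

The differentials $\omega_j:=2\pi i\,\partial h_j$ satisfy $\operatorname{Im}\omega_j=\pi\,dh_j$. They are real on the ovals and extend holomorphically to $\CC$ by reflection. Take as $a$-cycles disjoint arcs in $\CC_+$ from $\Gamma_0$ to the $\Gamma_j$, closed up by their mirror images. Take as $b$-cycles the ovals $\Gamma_1,\dots,\Gamma_g$. The periods of $\omega_j$ are then $2\pi i\delta_{ij}$ and $-G_{ij}$. Thus (\ref{theta}) is the theta function of $\CC$. It is even and $2\pi i\Z^g$-periodic, and
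\begin{equation}\label{quasi}
\theta(\xi+Ge_j)=e^{\frac12G_{jj}+\xi_j}\theta(\xi),
\end{equation}
where $e_j$ is the $j$th standard basis vector. The Abel map $\Ab(\gamma):=\int_{\gamma_\infty}^\gamma\omega$, taken along paths in the closure of $\CC_+$, satisfies
\begin{equation}\label{abel}
\Ab=-U/z+O(z^{-2}),\qquad \Ab(\Gamma_0)\subset\R^g,\qquad \Ab(\Gamma_j)\subset\R^g+\pi ie_j .
\end{equation}

We need two classical facts \cite{Fa}, in which $\mathcal K$ is the vector of Riemann constants and congruences are modulo periods. First, if $\theta(\xi+\Ab(\gamma))$ does not vanish identically, its zero divisor $\DD_\xi$ has degree $g$ and $\Ab(\DD_\xi)\equiv-\xi-\mathcal K$. Second, a divisor of degree $2g-2$ is canonical if and only if its image under $\Ab$ is $-2\mathcal K$. The next lemma is also standard (see \cite[Ch.~VI]{Fa} and \cite{DN}).

\begin{lemma}\label{div}
For real $\xi$, the divisor $\DD_\xi$ consists of one point $d_j(\xi)$ on each of $\Gamma_1,\dots,\Gamma_g$. The map $\xi\mapsto(d_1,\dots,d_g)$ is a diffeomorphism $\mathbf T\to\Gamma_1\times\dots\times\Gamma_g$.
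\end{lemma}

\begin{proof}
Since $\theta(\xi)>0$, the divisor is defined. On $\Gamma_j$ the function $\theta(\xi+\Ab)$ is real. By (\ref{quasi}) and (\ref{abel}), it is multiplied by a negative number after one circuit. So it has a zero on each of these $g$ ovals. These exhaust $\DD_\xi$, and are therefore simple and depend smoothly on $\xi$. The relation $\Ab(\DD_\xi)\equiv-\xi-\mathcal K$ shows that the map is an injective immersion. Both manifolds are compact, connected and of dimension $g$, so it is a diffeomorphism.
\end{proof}

Let $\Omega=z+c_1/z+\cdots$ be the abelian integral of the second kind with zero $a$-periods whose only pole is $\gamma_\infty$. Its imaginary part is the Poisson kernel of $\CC_+$ at $\gamma_\infty$, which is positive inside and zero on the rest of the boundary. By Hopf's lemma, $\Omega$ is a real, increasing local coordinate along $\Gamma_1,\dots,\Gamma_g$. Green's formula gives $\oint_{\Gamma_j}d\Omega=U_j$. It follows from (\ref{quasi}) that
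\[
f_\xi(\gamma):=\Omega(\gamma)+\partial_U\log\theta(\xi+\Ab(\gamma))-\partial_U\log\theta(\xi)
\]
is a single-valued meromorphic function on $\CC$. It is the counterpart of (\ref{f}), and
\begin{equation}\label{fxi}
f_\xi=z+\frac{c_1-F(\xi)}{z}+O(z^{-2}).
\end{equation}

\begin{lemma}\label{res}
For real $\xi$, the poles of $f_\xi$ are $\gamma_\infty$ and the points $d_j=d_j(\xi)$. Near $d_j$,
\[
f_\xi=-\frac{m_j(\xi)}{\Omega-\Omega(d_j)}+O(1),\qquad m_j(\xi)>0 .
\]
\end{lemma}

\begin{proof}
The function $f_\xi$ is real on all ovals. It has a simple pole at $\gamma_\infty$, at most simple poles at the $d_j$, and no others. An oval that carries a pole carries exactly one, and is therefore mapped onto $\R\cup\{\infty\}$. The number of such ovals is the degree of $f_\xi$, so they contain the whole preimage of $\R\cup\{\infty\}$. Hence every oval carries a pole, and $\operatorname{Im}f_\xi$ does not vanish in $\CC_+$. It is positive there by (\ref{fxi}), and this forces $m_j>0$.
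\end{proof}

\subsection{Critical points of the wave height}

For real $\xi$, the divisor $\DD_\xi+\DD_{-\xi}-2\gamma_\infty$ is canonical. Let $\eta_\xi$ be the differential with this divisor and leading term $dz$ at $\gamma_\infty$. Having only one pole, it has no residue, so $\eta_\xi=(1+O(z^{-2}))\,dz$. By uniqueness it is real on the ovals. Write
\[
\eta_\xi=\varrho_\xi\,d\Omega .
\]
The following is the analogue of (\ref{defect}).

\begin{proposition}
For all $\xi,\xi'\in\mathbf T$,
\begin{equation}\label{diff}
F(\xi')-F(\xi)=\sum_{j=1}^gm_j(\xi')\,\varrho_\xi\big(d_j(\xi')\big).
\end{equation}
\end{proposition}

\begin{proof}
Apply the residue theorem to $(f_{\xi'}-f_\xi)\eta_\xi$. By (\ref{fxi}), the residue at $\gamma_\infty$ is $F(\xi')-F(\xi)$. The differential $f_\xi\eta_\xi$ has no other poles, since $\eta_\xi$ vanishes on $\DD_\xi$. By Lemma \ref{res}, the residue of $f_{\xi'}\eta_\xi$ at $d_j(\xi')$ is $-m_j(\xi')\varrho_\xi(d_j(\xi'))$.
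\end{proof}

For $k\in\{0,1\}^g$, let $\delta_k:=\frac12Gk$. These are the $2^g$ half-periods in $\mathbf T$.

\begin{theorem}\label{morse}
The critical points of $F$ on $\mathbf T$ are exactly the half-periods. The point $\delta_k$ is nondegenerate, of Morse index $k_1+\dots+k_g$. Every solution (\ref{ufg}) satisfies
\begin{equation}\label{range}
u_{\min}:=2F(0)+c\ \le\ u\ \le\ 2F(\tfrac12G\one)+c=:u_{\max},
\end{equation}
and each bound is attained at exactly one point of $\mathbf T$. Moreover,
\begin{equation}\label{height}
u_{\max}-u_{\min}<\tfrac12(U_1+\dots+U_g)^2 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{div}, the functions $s_j:=\Omega(d_j(\xi'))$ are local coordinates on $\mathbf T$. Since $\varrho_\xi(d_j(\xi))=0$, differentiating (\ref{diff}) at $\xi'=\xi$ gives
\[
\frac{\partial F}{\partial s_j}(\xi)=m_j(\xi)\,\frac{d\varrho_\xi}{d\Omega}\big(d_j(\xi)\big).
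\]
So $\xi$ is critical if and only if every $d_j(\xi)$ is a double zero of $\eta_\xi$. This means $\DD_\xi=\DD_{-\xi}$, that is, $2\xi=0$ in $\mathbf T$.

At $\xi=\delta_k$, the function $\varrho_\xi$ has exactly one zero on $\Gamma_j$, of order two. It therefore has a constant sign $\varepsilon_j(k)$ on the rest of $\Gamma_j$. By (\ref{diff}), the Hessian of $F$ at $\delta_k$ is diagonal in the coordinates $s_j$, with nonzero entries of signs $\varepsilon_j(k)$.

To compare these signs for different $k$, consider
\[
e^{k\cdot\Ab}\left(\frac{\theta(\Ab-\delta_k)\,\theta(0)}{\theta(\Ab)\,\theta(\delta_k)}\right)^2 .
\]
By (\ref{quasi}), this function is single-valued on $\CC$. It has divisor $2\DD_{\delta_k}-2\DD_0$ and equals $1$ at $\gamma_\infty$, so it is $\eta_{\delta_k}/\eta_0$. By (\ref{abel}), its sign on $\Gamma_j$ is $(-1)^{k_j}$. Thus
\[
\varepsilon_j(k)=(-1)^{k_j}\varepsilon_j(0).
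\]
In particular, there is exactly one $k$ for which all $\varepsilon_j(k)=1$. For this $k$, eq.~(\ref{diff}) gives $F(\xi')>F(\delta_k)$ whenever $\xi'\ne\delta_k$. But $F(0)\le F(\delta_k)$ by Lemma \ref{gauss}, so this $k$ is $0$.

Hence $\varepsilon_j(k)=(-1)^{k_j}$ for all $k$, which gives the Morse indices. Taking $\xi=0$ and $\xi=\delta_\one$ in (\ref{diff}) gives (\ref{range}) with its cases of equality. Finally, (\ref{height}) is the second part of Lemma \ref{gauss}.
\end{proof}

\begin{corollary}
If the components of $G^{-1}U$ are rationally independent, every solution (\ref{ufg}) has infimum $u_{\min}$ and supremum $u_{\max}$ on every line parallel to the $x$-axis. If $g=2$ and $U,U'$ are linearly independent, then at each time $u$ has exactly one maximum, one minimum and two saddle points modulo the lattice $\{(x,y):Ux+U'y\in G\Z^2\}$.
\end{corollary}

\begin{proof}
In the first case, the image of such a line is dense in $\mathbf T$. In the second, the argument of $F$ in (\ref{ufg}) identifies the quotient of the $(x,y)$-plane with $\mathbf T$.
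\end{proof}

\begin{remark}\rm
The inequality $F(\xi)\ge F(0)$ holds for every positive definite $G$ and every $U$, by a theorem of Regev and Stephens-Davidowitz \cite{RS}. The location of the maximum and of the other critical points is obtained here from the curve. Since $\frac12U_j^2$ is the height of a line soliton with wave number $U_j$, eq.~(\ref{height}) has the same form as the bound $(\sum_s\sqrt{H_s})^2$ of Corollary \ref{N2}.
\end{remark}

\section{Concluding remarks}

The largest amplitude compatible with a given set of asymptotic line solitons is $\Lambda(E)$. It depends only on the union $E$ of their intervals, and is the height of an explicit ordinary multisoliton at its centre of symmetry. For finite-gap solutions, the range of $u$ on the isospectral torus is determined by two half-periods.

Both results optimize over the phases. If the phases are prescribed and the three KP flows do not approach the extremal configuration, the maximum is smaller. For solitons it is then computed by Proposition \ref{alg}, but we claim no closed formula in that case.

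\appendix
\section{Appendix: Comparison of $F$ at the half-periods}

The change of variables below is the one behind Riemann's addition formula. It is used for Gaussian inequalities on lattices in \cite{RS}.

\begin{lemma}\label{gauss}
For every $k\in\{0,1\}^g$, we have $F(\delta_k)\ge F(0)$. Moreover,
\[
F(\delta_\one)-F(0)<\tfrac14(U_1+\dots+U_g)^2 .
\]
\end{lemma}

\begin{proof}
Let $Y\in\Z^g$ and $Y'\in\Z^g+\frac12k$ be independent random vectors, each with weight proportional to $e^{-\frac12\nu\cdot G\nu}$ at the point $\nu$. Both are symmetric about $0$. Completing the square in (\ref{theta}) gives
\[
F(0)=\langle(U\cdot Y)^2\rangle,\qquad F(\delta_k)=\langle(U\cdot Y')^2\rangle .
\]
Put $\alpha:=Y'+Y$ and $\beta:=Y'-Y$. The pair $(\alpha,\beta)$ ranges over all pairs in $\Z^g+\frac12k$ lying in a common coset $Z$ of $2\Z^g$, and its weight is $e^{-\frac14\alpha\cdot G\alpha}e^{-\frac14\beta\cdot G\beta}$. Given $Z$, the vectors $\alpha$ and $\beta$ are therefore independent and identically distributed. Hence
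\begin{equation}\label{square}
F(\delta_k)-F(0)=\langle(U\cdot\alpha)(U\cdot\beta)\rangle
=\big\langle\,\langle U\cdot\alpha\mid Z\rangle^2\,\big\rangle\ge0 .
\end{equation}

Now let $k=\one$, so that $Z=\zeta+2\Z^g$ with $\zeta\in\{\pm\frac12\}^g$. For real $s$, give $\alpha\in Z$ the weight $\exp\big(-\frac14(\alpha-s\one)\cdot G(\alpha-s\one)\big)$, and let $\mu_i(s)$ be the mean of $\alpha_i$. The reflections $\alpha\mapsto\pm\one-\alpha$ preserve $Z$, so
\[
\mu_i(\pm\tfrac12)=\pm\tfrac12 .
\]

The set $Z$ is a product of totally ordered sets, and the weight is log-supermodular because $G_{ij}<0$ for $i\ne j$. The FKG inequality \cite{FKG} states that increasing functions have nonnegative covariance for a log-supermodular weight on a finite distributive lattice. Applying it to finite boxes in $Z$ and passing to the limit gives $\Cov(\alpha_i,\alpha_j)\ge0$. Since also $\Var\alpha_i>0$, eq.~(\ref{stieltjes}) yields
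\[
\mu_i'(s)=\frac12\sum_j(G\one)_j\Cov(\alpha_i,\alpha_j)>0 .
\]
Thus $|\mu_i(0)|<\frac12$, and $|\langle U\cdot\alpha\mid Z\rangle|<\frac12\sum_iU_i$ for each of the $2^g$ cosets. Substituting in (\ref{square}) completes the proof.
\end{proof}

\end{document}
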